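\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\begin{document}

\title{A Short Proof of the Existence Theorem for Transport Barriers\\
in Three-Dimensional Unsteady Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short geometric proof of the theorem of Blazevski and Haller that characterizes hyperbolic and shear Lagrangian Coherent Structures (LCSs) by their normals. The tangential shear of a material surface is the distance from a point to a line. Comparing it with the distance to a single point of that line gives the maximal shear and all maximizing normals at once. The proof needs no Lagrange multipliers, no formula for the shear in terms of the Cauchy--Green tensor, and no Kantorovich-type inequality. It applies equally to repeated eigenvalues and to flows of any dimension. We illustrate the argument on linear flows and on unsteady parallel shear flows.
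\end{abstract}
\maketitle

\section{Introduction}

Tracer patterns in unsteady flows are organized by exceptional material surfaces, known as Lagrangian Coherent Structures (see \cite{H15} for a review). Haller \cite{H11} described hyperbolic LCSs through their normal repulsion, and Haller and Beron-Vera \cite{HB} described two-dimensional shear barriers through their tangential shear. Blazevski and Haller \cite{BH} treated both types in three dimensions. Their Theorem~1 identifies the normals along which repulsion or shear is extreme. Their helicity conditions and extraction algorithms rest on this theorem.

The main work in its proof concerns the shear. In \cite[Appendix~C]{BH}, the shear is first expressed through the Cauchy--Green tensor and its inverse. Lagrange multipliers then show that a maximizer involves exactly two eigenvectors. A nonlinear system is solved for each pair of eigenvectors, and the resulting critical values are compared. The later account of Oettinger and Haller \cite{OH} uses singular vectors, and refers to \cite{BH} for the proof.

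A shorter route can be assembled from the literature on inequalities. Once the Cauchy--Green formula for the shear has been derived, its sharp bound is a case of the inequalities of Shisha and Mond \cite{SM} and of Klamkin and McLenaghan \cite{KM}. These follow from the Diaz--Metcalf inequality \cite{DM} by completing a square (see, e.g., \cite[Theorem~2.1]{MNS}). The normals can then be recovered from the conditions for equality. This is the simplest earlier argument that we know, and we compare it with ours in \ref{app:relation}.

Our approach is to leave the shear in its geometric form. Let $A$ be the flow gradient, with singular values $s_1<s_2<s_3$. Let $n$ be a unit normal to the initial surface, and set $m=(A^*)^{-1}n$. Two observations suffice:
\begin{description}
\item[O1] The shear is the \emph{distance from $An$ to the line spanned by $m$}. It is therefore at most the length of $An-s_1s_3\,m$.
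\item[O2] Along the principal axes, the map $n\mapsto An-s_1s_3\,m$ acts by the factors $s_i-s_1s_3/s_i$. These \emph{increase from $s_1-s_3$ to $s_3-s_1$}.
\end{description}
Hence the shear is at most $s_3-s_1$, and the case of equality displays the normals.

The device in O1 is familiar in operator theory, where the distance from $Pf$ to the line through $Qf$ is compared with $\|P-cQ\|$. We refer to Bj\"orck and Thom\'ee \cite{BT} for $Q=I$, and to Asplund and Pt\'ak \cite{AP} and Paul \cite{Paul} for pairs of operators. In mechanics, it corresponds to bounding a shear stress by subtracting a hydrostatic pressure; short derivations of the maximal shear stress appear in \cite{BoH,Scott}. Our contribution is to apply this device to the pair $A$, $(A^*)^{-1}$ with $c=s_1s_3$. Our proofs use none of the results cited above.

\section{Set-up and notation}

We consider a smooth velocity field
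\[
\dot x=v(x,t),\qquad x\in D\subset\mathbb R^3,\qquad t\in[t_0,t_0+T],
\]
with flow map $F_{t_0}^t$. At an initial position $x_0$, the flow gradient and the Cauchy--Green strain tensor are
\[
A=\nabla F_{t_0}^{t_0+T}(x_0),\qquad C=A^*A,
\]
where the star denotes transposition. The matrix $A$ is invertible, so $C$ has eigenvalues $0<\lambda_1\le\lambda_2\le\lambda_3$, with orthonormal eigenvectors $\xi_1,\xi_2,\xi_3$. As in \cite{BH}, we let
\[
U=\{x_0\in D:\ \lambda_1(x_0)<\lambda_2(x_0)<\lambda_3(x_0)\}.
\]
Put $s_i=\sqrt{\lambda_i}$ and $\eta_i=A\xi_i/s_i$. The relation $A^*A\xi_i=s_i^2\xi_i$ shows that the vectors $\eta_i$ are orthonormal, and that
\begin{equation}\label{eq:svd}
A\xi_i=s_i\eta_i,\qquad (A^*)^{-1}\xi_i=\eta_i/s_i .
\end{equation}
This is the singular value decomposition of $A$.

\section{Three-dimensional transport barriers}

A \emph{material surface} is a family $\mathcal M(t)=F_{t_0}^t(\mathcal M(t_0))$, where $\mathcal M(t_0)$ is a smooth surface. If $n$ is a unit normal to $\mathcal M(t_0)$ at $x_0$, then
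\[
m=(A^*)^{-1}n
\]
is normal to $\mathcal M(t_0+T)$ at the image of $x_0$. Indeed, $\langle m,Ae\rangle=\langle n,e\rangle=0$ for every tangent vector $e$. The \emph{normal repulsion} $\rho$ and the \emph{tangential shear} $\sigma$ measure the normal and tangential parts of $An$:
\begin{equation}\label{eq:def}
\rho(n)=\Big\langle An,\frac m{|m|}\Big\rangle,\qquad
\sigma(n)=\Big|An-\rho(n)\frac m{|m|}\Big| .
\end{equation}
Both are even functions of $n$, and we suppress their dependence on $x_0$.

The definition in \cite{BH} compares $\mathcal M(t_0)$ with all other surfaces through $x_0$. Every unit vector is normal to some such surface, so the definition can be written as follows.

\begin{defn}\label{def:lcs}
Let $n_0$ denote a unit normal to $\mathcal M(t_0)$ at $x_0$. The material surface $\mathcal M(t)$ is
\begin{description}
\item[(i)] a \emph{repelling hyperbolic LCS} if $\rho(n_0)>1$ and $\rho(n)<\rho(n_0)$,
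\item[(ii)] an \emph{attracting hyperbolic LCS} if $\rho(n_0)<1$ and $\rho(n)>\rho(n_0)$,
\item[(iii)] a \emph{shear LCS} if $\sigma(n)\le\sigma(n_0)$,
\end{description}
in each case for all $x_0\in\mathcal M(t_0)$ and all unit vectors $n\ne\pm n_0$.
\end{defn}

The following is Theorem~1 of \cite{BH}, with its implicit conditions written out (cf.\ Remark~\ref{rem:statement}).

\begin{thm}[Existence of transport barriers]\label{thm:main}
Let $\mathcal M(t)$ be a material surface over $[t_0,t_0+T]$ with $\mathcal M(t_0)\subset U$. Then:
\begin{description}
\item[(i)] $\mathcal M(t)$ is a repelling hyperbolic LCS if and only if $\xi_3\perp T_{x_0}\mathcal M(t_0)$ and $\lambda_3>1$ at every $x_0\in\mathcal M(t_0)$.
\item[(ii)] $\mathcal M(t)$ is an attracting hyperbolic LCS if and only if $\xi_1\perp T_{x_0}\mathcal M(t_0)$ and $\lambda_1<1$ at every $x_0\in\mathcal M(t_0)$.
\item[(iii)] $\mathcal M(t)$ is a shear LCS if and only if, at every $x_0\in\mathcal M(t_0)$, one of the vectors
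\[
n_\pm=\sqrt{\frac{\sqrt{\lambda_1}}{\sqrt{\lambda_1}+\sqrt{\lambda_3}}}\;\xi_1
\pm\sqrt{\frac{\sqrt{\lambda_3}}{\sqrt{\lambda_1}+\sqrt{\lambda_3}}}\;\xi_3
\]
is orthogonal to $T_{x_0}\mathcal M(t_0)$. The sign is constant on any connected part of $\mathcal M(t_0)$ on which $\xi_1$ and $\xi_3$ are chosen continuously.
\end{description}
\end{thm}

\begin{proof}
See \ref{app:main}.
\end{proof}

\begin{rem}\label{rem:statement}
The inequalities $\lambda_3>1$ and $\lambda_1<1$ are not displayed in \cite[Theorem~1]{BH}. For incompressible flows they hold throughout $U$, because $\lambda_1\lambda_2\lambda_3=1$ (cf.\ \cite{OH}). For compressible flows, the sufficiency claims are false without them. The inclusion $\mathcal M(t_0)\subset U$ is listed in \cite{BH} among the equivalent conditions, but it is a standing assumption from Section~2 of that paper and does not follow from Definition~\ref{def:lcs}. Section~\ref{sec:linear} gives examples for both points.
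\end{rem}

\begin{rem}
Theorems~2 and~3 of \cite{BH} follow in the usual way. Let $V$ be a smooth local choice of $\xi_3$, $\xi_1$ or $n_\pm$ that is normal to a parametrized surface $p$. Cross-differentiating the relations $\langle V(p),\partial_jp\rangle=0$, $j=1,2$, gives $\langle\nabla\times V,\partial_1p\times\partial_2p\rangle=0$. Thus the helicity $\langle\nabla\times V,V\rangle$ vanishes on the surface. A transverse intersection with a reference surface of normal $n_\Pi$ is orthogonal to both $V$ and $n_\Pi$, and hence tangent to $n_\Pi\times V$.
\end{rem}

The same proof shows what happens outside $U$. It also covers material hypersurfaces in $\mathbb R^d$, to which \eqref{eq:def} and Definition~\ref{def:lcs} apply verbatim. An extension of shear and strain barriers to higher dimensions was announced by Ameli and Shadden \cite{AS}.

\begin{thm}[Arbitrary spectrum and dimension]\label{thm:general}
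Let $\mathcal M(t)$ be a material hypersurface in $\mathbb R^d$, $d\ge2$, and let $\lambda_1\le\dots\le\lambda_d$ be the eigenvalues of $C$. Then $\mathcal M(t)$ is
\begin{description}
\item[(i)] a repelling hyperbolic LCS if and only if $\lambda_d>\max\{1,\lambda_{d-1}\}$ and $n_0=\pm\xi_d$ at every point of $\mathcal M(t_0)$;
\item[(ii)] an attracting hyperbolic LCS if and only if $\lambda_1<\min\{1,\lambda_2\}$ and $n_0=\pm\xi_1$ at every point of $\mathcal M(t_0)$;
\item[(iii)] a shear LCS if and only if, at every point of $\mathcal M(t_0)$, either $\lambda_1=\lambda_d$ or
\[
n_0=\sqrt{\frac{s_1}{s_1+s_d}}\;\xi+\sqrt{\frac{s_d}{s_1+s_d}}\;\xi'
\]
for some unit eigenvectors $\xi$ and $\xi'$ of $C$ belonging to $\lambda_1$ and $\lambda_d$, respectively.
\end{description}
\end{thm}

\begin{proof}
See \ref{app:general}.
\end{proof}

\section{Examples}

\subsection{Linear flows}\label{sec:linear}

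Let $\dot x=\operatorname{diag}(\mu_1,\mu_2,\mu_3)\,x$ with $\mu_1\le\mu_2\le\mu_3$, so that $\lambda_i=e^{2\mu_iT}$.

For $\mu=(-3,-2,-1)$, the plane $x_3=0$ lies in $U$ and is orthogonal to $\xi_3$. It is not repelling, since $\rho=e^{-T}<1$. Likewise, for $\mu=(1,2,3)$, the plane $x_1=0$ is orthogonal to $\xi_1$ but not attracting. For $\mu=(-1,-1,2)$, the set $U$ is empty, yet the plane $x_3=0$ is a repelling hyperbolic LCS by Theorem~\ref{thm:general}.

\subsection{Unsteady parallel shear flows}

Consider the flow
\[
\dot x_1=v_1(x_3,t),\qquad \dot x_2=v_2(x_3,t),\qquad \dot x_3=v_3(t).
\]
Its horizontal planes are identified as shear LCSs in \cite[Appendix~A]{BH} with the help of a symbolic eigenvalue computation. The comparison in O1 gives this directly.

Let $e_3=(0,0,1)$, and let $g$ be the time integral of $(\partial_3v_1,\partial_3v_2,0)$ along a trajectory. Then $g\perp e_3$, and
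\[
An=n+\langle e_3,n\rangle g,\qquad m=n-\langle g,n\rangle e_3 .
\]
For every unit vector $n$, we therefore have
\[
\sigma(n)^2\le|An-m|^2=|g|^2\langle e_3,n\rangle^2+\langle g,n\rangle^2\le|g|^2 .
\]
Since $\sigma(e_3)=|g|$, every horizontal plane is a shear LCS.

\section{Conclusions}

We have derived the normals of hyperbolic and shear LCSs directly from their definitions. The inverse square of the repulsion is a weighted mean of the numbers $1/\lambda_i$. The shear is a distance to a line, and one point on that line gives its sharp bound for all normals simultaneously. Neither argument depends on the dimension or on the simplicity of the Cauchy--Green eigenvalues.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix $x_0\in U$ and a unit vector $n=\sum a_i\xi_i$. By \eqref{eq:svd},
\[
An=\sum_i s_ia_i\,\eta_i,\qquad m=\sum_i\frac{a_i}{s_i}\,\eta_i,\qquad \sum_i a_i^2=1 .
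\]

\emph{Statements (i) and (ii).} Since $\langle An,m\rangle=1$, we have $\rho(n)=1/|m|$, as in \cite{H11}. Now $|m|^2=\sum a_i^2/\lambda_i$ is a weighted mean of three distinct numbers. Hence $\rho$ attains its maximum $\sqrt{\lambda_3}$ exactly at $\pm\xi_3$, and its minimum $\sqrt{\lambda_1}$ exactly at $\pm\xi_1$. By Definition~\ref{def:lcs}, this proves (i) and (ii).

\emph{Statement (iii).} By \eqref{eq:def}, $\sigma(n)$ is the distance from $An$ to the line $\mathbb Rm$. Compare it with the length of
\[
w=An-s_1s_3\,m=\sum_i\Big(s_i-\frac{s_1s_3}{s_i}\Big)a_i\,\eta_i .
\]
The factors in parentheses increase strictly with $i$, from $s_1-s_3$ to $s_3-s_1$. Therefore
\begin{equation}\label{eq:key}
\sigma(n)\le|w|\le s_3-s_1 .
\end{equation}
The second inequality is an equality exactly when $a_2=0$. The first is an equality exactly when $w\perp m$, and for $a_2=0$ we have
\[
\langle w,m\rangle=(s_3-s_1)\Big(\frac{a_3^2}{s_3}-\frac{a_1^2}{s_1}\Big).
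\]
So $\sigma$ attains the bound $s_3-s_1$ exactly when $a_2=0$ and $a_1^2:a_3^2=s_1:s_3$, that is, at $\pm n_+$ and $\pm n_-$. By Definition~\ref{def:lcs}, this proves the equivalence in (iii).

Finally, $n_+$ and $n_-$ are never parallel. On a connected part of a shear LCS where they are continuous, the two sets on which they are normal are thus closed, disjoint and cover that part. One of these sets must be empty.\qed

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

We repeat \ref{app:main} with sums over $i=1,\dots,d$. The formula $\rho^{-2}=\sum a_i^2/\lambda_i$ shows that $\rho$ attains its maximum $s_d$ exactly at the unit eigenvectors for $\lambda_d$. The maximizer is unique up to sign exactly when $\lambda_d>\lambda_{d-1}$. This gives (i), and the same reasoning for the minimum gives (ii).

For $w=An-s_1s_d\,m$, the factors $s_i-s_1s_d/s_i$ lie in $[s_1-s_d,\,s_d-s_1]$, and they reach an endpoint only when $s_i\in\{s_1,s_d\}$. Hence $\sigma(n)\le|w|\le s_d-s_1$. If $s_1=s_d$, then $\sigma\equiv0$ and every normal is a maximizer. Otherwise, $|w|=s_d-s_1$ holds exactly when $n=a\xi+b\xi'$ with $a,b\ge0$, where $\xi$ and $\xi'$ are unit eigenvectors for $\lambda_1$ and $\lambda_d$. For such $n$,
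\[
\langle w,m\rangle=(s_d-s_1)\Big(\frac{b^2}{s_d}-\frac{a^2}{s_1}\Big),
\]
which vanishes exactly when $a^2:b^2=s_1:s_d$. This gives (iii).\qed

\section{Relation to the Shisha--Mond inequality}\label{app:relation}

This appendix is not needed for the proofs. With $q=\langle n,C^{-1}n\rangle$, the classical route described in the Introduction has four steps:
\begin{enumerate}
\item Derive the formula $\sigma^2=\langle n,Cn\rangle-1/q$ of \cite{BH}.
\item Expand the positive semidefinite product $(\lambda_3I-C)(C-\lambda_1I)C^{-1}$ to obtain $\langle n,Cn\rangle+\lambda_1\lambda_3q\le\lambda_1+\lambda_3$.
\item Apply $\lambda_1\lambda_3q+1/q\ge2\sqrt{\lambda_1\lambda_3}$ to conclude that $\sigma^2\le(\sqrt{\lambda_3}-\sqrt{\lambda_1})^2$.
\item For equality, solve $a_1^2/\lambda_1+a_3^2/\lambda_3=1/\sqrt{\lambda_1\lambda_3}$ together with $a_1^2+a_3^2=1$.
\end{enumerate}
The bound in \eqref{eq:key} is thus classical. If its two inequalities are squared and expanded in terms of $C$, they become those of steps 3 and 2, respectively.

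The simplification is that this algebra never has to be carried out. Step 1 is dropped. Step 2 is replaced by the monotonicity of $s\mapsto s-s_1s_3/s$, and step 3 by the fact that the perpendicular is the shortest path to a line. Step 4 is replaced by the condition $w\perp m$, which gives the ratio of the coefficients of $n_\pm$ with no system to solve.

\end{document}
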